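\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\PP{\mathcal P}
\def\EE{\mathcal E}
\def\CC{\mathcal C}
\def\GG{\mathcal G}
\def\KK{\mathcal K}
\def\e{\varepsilon}
\def\a{\alpha}
\def\s{\sigma}
\def\d{\mathrm d}
\def\one{\mathbf 1}
\def\aa{\mathsf a}
\DeclareMathOperator{\capa}{cap}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Narrow necks and the Neumann spectrum of the Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unit balls centered at the points of a Poisson process split space into an occupied and a vacant phase. We determine the bottom of the Neumann spectrum of the giant component on a torus of side length $n$, for the vacant phase below and for the occupied phase above the percolation threshold. The eigenvalues converge to those of the homogenized operator precisely when $d=2$ in the vacant phase, and precisely when $d\le3$ in the occupied phase. In all higher dimensions, they are created by pockets behind narrow necks, and we prove that they converge after rescaling to a Poisson process. In particular, the spectral gap of the three-dimensional perforated medium is of order $n^{-9/2}$ rather than $n^{-2}$.
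\end{abstract}

\maketitle

\section{Introduction}
\label{int_sec}

The simplest model of a porous material consists of overlapping balls with completely random centers. Depending on the application, a particle diffuses inside the union of the balls or in the space between them, and is reflected at the interface. Its approach to equilibrium is governed by the smallest eigenvalues of the Neumann Laplacian. The first nonzero one, the \emph{spectral gap}, is the inverse of the best constant in the Poincar\'e inequality.

For two closely related media, this part of the spectrum is well understood. In periodically perforated domains, the eigenvalues converge to those of a homogenized operator \cite{vanninathan}. For supercritical lattice percolation, the giant cluster in a box of side length $n$ has a gap of order $n^{-2}$, like the box itself \cite{bm,mr}. Homogenization is also known for the Boolean model, both for elliptic equations \cite{zhikov,jko} and for reflected Brownian motion \cite{tanemura}. However, these results do not control the spectrum, because the domain has arbitrarily narrow passages and admits no uniformly bounded extension operators. Later work deals with this difficulty by accepting a loss of integrability \cite{heida} or by imposing isoperimetric conditions \cite{takeuchi}. Does the spectrum of the unmodified Boolean model homogenize? As far as we know, even the order of magnitude of its gap has been open.

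We show that the answer depends on the dimension, and differently so for the two phases. According to Theorem \ref{hom_thm}, the spectrum homogenizes in the vacant phase for $d=2$ and in the occupied phase for $d\le3$. In all remaining dimensions, Theorem \ref{poi_thm} shows that the lowest eigenvalues are polynomially smaller than $n^{-2}$, that they form an asymptotically Poisson process, and that each eigenfunction lives on a single pocket. The pockets arise when a simplex enters the \v Cech filtration at a radius extremely close to that of the balls. Hence, the spectral problem turns into a problem of extreme value theory.

The power laws for the conductance of a single neck are familiar in physics \cite{keller,fhs}. The closest mathematical precedent is the transition between spectral homogenization and localization for independent heavy-tailed conductances on $\Z^d$ \cite{flegel,fhsl}. In the continuum, we must additionally rule out that any of the other degenerate arrangements of spheres is a worse trap than a neck. This is achieved by a deterministic Poincar\'e inequality for the vacant set, Lemma \ref{loc_lem}, which involves the configuration only through the centers and filtration times of \v Cech simplices.

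Section \ref{mod_sec} introduces the model and the results. In Section \ref{cs_sec}, we derive the Poisson limit from three propositions. Section \ref{poinc_sec} develops the Poincar\'e inequalities, which are applied to the necks in Section \ref{neck_sec} and to homogenization in Section \ref{hom_sec}. Estimates on percolation and on volumes of degenerate configurations are collected in two appendices.

\section{Model and main results}
\label{mod_sec}

Let $d\ge2$. We write $B_r(x)$ for open balls and $|\cdot|$ for volume. Given a locally finite set of points with distance function $D$, the \emph{occupied} and the \emph{vacant phase} are
$$O:=\{D<1\}\quad\text{and}\quad V:=\{D>1\}.$$
Let $\PP$ and $\PP_n$ be Poisson processes of intensity $\gamma>0$ on $\R^d$ and on the torus $\R^d/n\Z^d$, and let $\gamma_c$ be the critical intensity for percolation of $O$. We assume that $\gamma\ne\gamma_c$ and set
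$$Z:=V\quad\text{if }\gamma<\gamma_c,\qquad\qquad Z:=O\quad\text{if }\gamma>\gamma_c.$$
Let $\Omega=\Omega_n$ be the component of largest volume of the phase $Z$ generated by $\PP_n$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and put $\EE(u;A):=\int_{A\cap\Omega}|\nabla u|^2$ and $\EE(u):=\EE(u;\Omega)$. The Neumann eigenvalues $0=\lambda_0\le\lambda_1\le\cdots$ are
$$\lambda_i:=\inf_{\substack{F\subset H^1(\Omega)\\ \dim F=i+1}}\ \sup_{u\in F\setminus\{0\}}\frac{\EE(u)}{\|u\|^2}.$$
Their behavior depends on the exponent
$$\a:=d-\tfrac32\quad\text{if }Z=V,\qquad\qquad\a:=\tfrac d2-1\quad\text{if }Z=O\text{ and }d\ge3.$$
For $Z=O$ and $d=2$, we use the convention $\a:=1/2$.

To describe the limit, we need a few geometric notions. By a \emph{$j$-simplex} $\s$, we always mean a set of $j+1\ge2$ affinely independent points whose circumcenter $z_\s$ lies in the relative interior of their convex hull. The circumradius $r_\s$ is then also the radius of the smallest enclosing ball, that is, the \v Cech filtration time. We call $(\s-z_\s)/r_\s$ the \emph{shape} of $\s$. If $Z=O$, only $1$-simplices are considered. By translation invariance and scaling, the centers, radii and shapes of the $j$-simplices of $\PP$ have an intensity measure of the form
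\begin{equation}
\label{bp_eq}
\gamma^{j+1}\,\d z\ r^{dj-1}\d r\ \Theta_j(\d\omega)
\end{equation}
with a finite measure $\Theta_j$.

Necks are formed by $j_*$-simplices, where $j_*:=d-1$ if $Z=V$ and $j_*:=1$ if $Z=O$. The \emph{axis} $e$ of such a simplex is a unit vector normal to it in the first case and parallel to it in the second. For a shape $\omega$ of dimension $j_*$, put
$$k(\omega):=\frac{|\omega^\circ|}{\sqrt2\int_\R(1+t^2)^{1-d}\d t}\quad\text{if }Z=V,\qquad\qquad k(\omega):=2^{\a-2}\capa(\mathbb D)\quad\text{if }Z=O.$$
Here, $|\omega^\circ|$ is the $(d-1)$-volume of the polar simplex, $\mathbb D$ is a flat $(d-1)$-dimensional unit disk, and $\capa(\mathbb D)$ is the infimum of $\int_{\R^d}|\nabla\psi|^2$ over test functions equal to $1$ on $\mathbb D$. Since $\omega^\circ$ contains a unit ball, $k$ is bounded away from $0$.

Now, consider the phase $Z$ generated by $\PP\cup\omega$. If $\PP$ avoids $\overline{B_1(0)}$, let $H_\pm$ be the components containing $\pm te$ for small $t>0$. If exactly one of them is bounded, let $v(\omega)$ be its volume. In all other cases, let $v(\omega):=0$. Finally, set
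$$\kappa:=\gamma^{j_*+1}\int\E\big[(v(\omega)/k(\omega))^{1/\a}\big]\,\Theta_{j_*}(\d\omega).$$

Our first result covers the cases where $d\a>2$.

\begin{theorem}[Poisson limit and localization]
\label{poi_thm}
Let $Z=V$ and $d\ge3$, or let $Z=O$ and $d\ge4$. Then, $0<\kappa<\infty$, and the following holds for every $i\ge1$ as $n\to\infty$.
\begin{enumerate}
\item[(i)] The vector $\kappa n^d(\lambda_1^{1/\a},\dots,\lambda_i^{1/\a})$ converges in distribution to the first $i$ points of a unit-rate Poisson process on $(0,\infty)$.
\item[(ii)] There are a set $H_i\subset\Omega$ of diameter at most $4(\log n)^2$ and a normalized eigenfunction $\psi_i$ for $\lambda_i$ such that $\|\psi_i-|H_i|^{-1/2}\one_{H_i}\|\to0$ in probability.
\end{enumerate}
\end{theorem}

Taking $i=1$ gives a Weibull law for the gap.

\begin{corollary}[Spectral gap]
\label{gap_cor}
In the setting of Theorem \ref{poi_thm}, for every $t>0$,
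$$\lim_{n\to\infty}\P(n^{d\a}\lambda_1>t)=\exp(-\kappa t^{1/\a}).$$
For the vacant phase in dimension $3$, this reads $\P(n^{9/2}\lambda_1>t)\to\exp(-\kappa t^{2/3})$.
\end{corollary}

Next, we turn to the cases where $d\a<2$. Let $Z_\infty$ be the union of the unbounded components of the phase generated by $\PP$, and put
$$\theta:=\P(0\in Z_\infty),\qquad\aa:=\inf_\phi\E\big[\one\{0\in Z_\infty\}\,|e_1+\nabla\phi(0)|^2\big].$$
The infimum runs over all stationary $C^1$-fields $\phi(x)=F(\PP-x)$ with $\phi$ and $\nabla\phi$ bounded. Let $0=\Lambda_0<\Lambda_1\le\cdots$ be the eigenvalues of $-\Delta$ on $\R^d/\Z^d$.

\begin{theorem}[Spectral homogenization]
\label{hom_thm}
Let $Z=V$ and $d=2$, or let $Z=O$ and $d\le3$. Then, $\aa>0$, and $n^2\lambda_i\to(\aa/\theta)\Lambda_i$ in probability for every $i\ge1$.
\end{theorem}

\begin{remark}
In the scaling customary in homogenization, the unit torus is perforated by balls of radius $\eta=1/n$. Then, the constant $(n^2\lambda_1)^{-1}$ in the Poincar\'e inequality converges for $d=2$, whereas it blows up like $\eta^{-5/2}$ for $d=3$. This happens at every volume fraction below the percolation threshold, however small.
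\end{remark}

\begin{remark}
For $d\ge3$, the vacant set still percolates at some intensities above $\gamma_c$. We do not treat the vacant phase in this range. The assumption $\gamma<\gamma_c$ enters only through Lemma \ref{perc_lem}, so that Theorem \ref{poi_thm} extends to every intensity at which that lemma holds.
\end{remark}

\section{The Chen-Stein method}
\label{cs_sec}

In this section, we attach a number to every neck and prove a Poisson limit for these numbers. As in the treatment of extremal life times in \cite{ch}, percolation estimates confine the dependence to blocks of polylogarithmic size, and a volume bound excludes two degenerate simplices in neighboring blocks.

Constants $c,C>0$ depend only on $d$ and $\gamma$, and \emph{whp} means with probability tending to $1$. We use the scales
$$N:=n^d,\qquad\ell:=(\log n)^2,\qquad\e:=\ell^A/N,\qquad s:=N^{-1/4},\qquad\tau:=N^{-1/100},$$
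where the constant $A\ge1$ is fixed in Section \ref{neck_sec}. Thus, $\sqrt\e\ll s\ll\tau$. A simplex $\s$ of $\PP_n$ is \emph{near-critical} if $\delta_\s:=|r_\s-1|\le\e$. We put
$$T:=\bigcup_{\s\text{ near-critical}}\overline{B_s(z_\s)}\quad\text{and}\quad Z^*:=Z\setminus T.$$

A point of an open set $Z'$ is \emph{$L$-long} if a path in $Z'$ leads from it to a point at distance $L$. We call $Z'$ \emph{regular at $(x,L)$} if some component of $Z'\cap B_{8L}(x)$ meets $B_L(x)$, leaves $B_{7L}(x)$, and contains all $L$-long points in $B_{4L}(x)$. Let $\GG$ be the event that the following properties hold.
\begin{enumerate}
\item[(G1)] Every unit ball contains at most $\ell$ Poisson points.
\item[(G2)] Every simplex satisfies $\delta_\s\ge1/(\ell N)$.
\item[(G3)] There are at most $\ell^{A+1}$ near-critical simplices, and their centers have mutual distances at least $\ell^2$.
\item[(G4)] If $\s$ is near-critical, then $z_\s$ has distance at least $\tau$ from every proper face of $\s$, and no Poisson point $p\notin\s$ satisfies $\big||p-z_\s|-1\big|\le\tau$.
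\item[(G5)] Both $Z$ and $Z^*$ are regular at $(x,\ell)$ for every integer point $x$.
\end{enumerate}
The following proposition is proved in Appendix \ref{vol_sec}.

\begin{proposition}[No multiple degeneracies]
\label{good_prop}
The expected number of pairs of distinct near-critical simplices with centers at distance at most $\ell^2$ tends to $0$. Moreover, $\GG$ occurs whp.
\end{proposition}

The components provided by (G5) at adjacent integer points intersect. Hence, the $\ell$-long points of $Z^*$ form a single component $\Omega^*$, and all other components of $Z^*$ have diameter at most $\ell$. The same is true for $Z$. We will see in Proposition \ref{glob_prop} that the long component of $Z$ has volume at least $cN$ whp, and we denote it by $\Omega$ from now on.

For the rest of this section, we work in the setting of Theorem \ref{poi_thm}. A near-critical $j_*$-simplex $\s$ is a \emph{neck} if no Poisson point outside $\s$ lies within distance $1$ of $z_\s$, and if $r_\s>1$ for $Z=V$, respectively $r_\s<1$ for $Z=O$. Its \emph{conductance} is
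$$\CC_\s:=k(\omega)\,\delta_\s^\a,$$
where $\omega$ is its shape. Put $x_\pm:=z_\s\pm2se$, and consider the components of $x_+$ and $x_-$ in $Z\setminus\overline{B_s(z_\s)}$. If exactly one of them is contained in $B_{2\ell}(z_\s)$, we call it the \emph{pocket} $H_\s$, orient $e$ so that $x_+\in H_\s$, and set
$$\mu_\s:=\CC_\s/|H_\s|.$$
Otherwise, $\mu_\s:=\infty$. Let $\mu_1\le\mu_2\le\cdots$ be these numbers in increasing order.

\begin{proposition}[Intensity of necks]
\label{int_prop}
We have $0<\kappa<\infty$, and $\E[\#\{\s:N\mu_\s^{1/\a}\le t\}]\to\kappa t$ for every $t>0$.
\end{proposition}

\begin{proposition}[Reduction to necks]
\label{red_prop}
Let $i\ge1$. If $N^\a\mu_i$ is bounded in probability, then $\lambda_i/\mu_i\to1$ in probability.
\end{proposition}

Both propositions are proved in Section \ref{neck_sec}, together with part (ii) of Theorem \ref{poi_thm}.

\begin{proof}[Proof of Theorem \ref{poi_thm} (i)]
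Let $I\subset[0,\infty)$ be a finite union of bounded intervals. Partition the torus into congruent cubes of side length between $5\ell$ and $10\ell$. For each cube $Q$, let $X_Q$ indicate that $Q$ contains the center of a neck with $\kappa N\mu_\s^{1/\a}\in I$. This event is determined by the points within distance $2\ell+2$ of $Q$. Hence, $X_Q$ is independent of the family of indicators of non-adjacent cubes. By \cite[Theorem 1]{agg}, the total variation distance between $\sum_QX_Q$ and a Poisson variable with the same mean is at most
$$2\sum_{Q\sim Q'}\E[X_Q]\E[X_{Q'}]+2\sum_{Q\sim Q',\,Q\ne Q'}\E[X_QX_{Q'}],$$
where $Q\sim Q'$ means equal or adjacent. The first sum is $O(\ell^d/N)$ by stationarity and Proposition \ref{int_prop}. The second tends to $0$ by Proposition \ref{good_prop}. The two propositions also show that $\sum_Q\E[X_Q]\to|I|$.

Thus, the point process $\{\kappa N\mu_\s^{1/\a}\}$ has asymptotically $|I|$ points in $I$ on average, and avoids $I$ with probability tending to $e^{-|I|}$. By Kallenberg's criterion \cite[Theorem A.1]{llr}, it converges to a unit-rate Poisson process on $[0,\infty)$. Therefore, its first $i$ points converge as well, and Proposition \ref{red_prop} applies.
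\end{proof}

\section{Poincar\'e inequalities}
\label{poinc_sec}

We pass from small cells to paths and then to the whole torus. The local scale of the phase is measured by the $c_0$-Lipschitz function
$$\rho(x):=c_0\min\Big\{1,\ \inf_\s\big(|x-z_\s|+|r_\s-1|^{1/2}\big)\Big\},\qquad c_0:=\tfrac1{200},$$
where $\s$ runs over all simplices. We write $u_U$ for the mean of $u$ over $U$.

\begin{lemma}[Local Poincar\'e inequality, vacant phase]
\label{loc_lem}
Consider any locally finite set of centers. Let $D(x)\ge1$ and $0<t\le\rho(x)$. Then, $U:=V\cap B_t(x)$ is nonempty and connected, and
$$\int_U|u-u_U|^2\le Ct^2\int_U|\nabla u|^2\qquad\text{for all }u\in H^1(U).$$
If $U\not\subset B_{t/2}(x)$, then $|U|\ge ct^{2d-1}$.
\end{lemma}

\begin{proof}
\noindent{\bf A point with large clearance.}
We claim that some $y$ with $|y-x|\le t/4$ satisfies $D(y)^2\ge1+20t^2$. Suppose not. Then, the function $D(y)^2-320|y-x|^2$ is at least $1$ at $x$ and less than $1$ on $\partial B_{t/4}(x)$. Hence, it has a maximum at an interior point $y$, where $1\le D(y)^2<1+20t^2$.

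Let $S$ be the set of centers nearest to $y$. The first-order condition provides a convex combination $\bar p=\sum_{p\in S}\beta_pp$ with $y-\bar p=320(y-x)$, so that $|y-\bar p|\le80t$. Let $z$ and $r$ be the center and the radius of the smallest ball enclosing $S$. Then,
$$r^2\ge\sum_p\beta_p|p-z|^2\ge\sum_p\beta_p|p-\bar p|^2=D(y)^2-|y-\bar p|^2>0.$$
Moreover, $z$ is a convex combination of points of $S$ at distance $r$ from $z$. This gives $D(y)^2=r^2+|y-z|^2$, and a minimal set of such points is a simplex with center $z$ and radius $r$. It follows that $|y-z|\le80t$ and $|r-1|\le|r^2-1|\le(80t)^2$. Thus, $\rho(x)\le161c_0t<t$, a contradiction.

\smallskip
\noindent{\bf Paths in $U$.}
Fix $y$ as in the claim. Expanding squares shows that every convex combination satisfies
\begin{equation}
\label{conc_eq}
D\Big(\sum_i\beta_iw_i\Big)^2\ge\sum_i\beta_iD(w_i)^2-\sum_{i<j}\beta_i\beta_j|w_i-w_j|^2.
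\end{equation}
For $w,w'\in U$ and $0\le\beta\le1/3$, put $w_\beta:=(1-2\beta)w+\beta w'+\beta y$. By \eqref{conc_eq}, $D(w_\beta)^2>1+20\beta t^2-8\beta t^2$, so that $w_\beta\in U$. Since $w_{1/3}$ is symmetric in $w$ and $w'$, the set $U$ is connected. For smooth $u$,
$$|u(w)-u(w_{1/3})|^2\le Ct^2\int_0^{1/3}|\nabla u(w_\beta)|^2\d\beta.$$
The map $w\mapsto w_\beta$ has Jacobian at least $3^{-d}$. Hence, $\iint|u(w)-u(w')|^2\le Ct^2|U|\int_U|\nabla u|^2$. This proves the inequality, because $C^\infty(U)\cap H^1(U)$ is dense in $H^1(U)$.

\smallskip
\noindent{\bf Volume.}
On $B_{t^2}(y)$, we have $D^2\ge1+16t^2$. By \eqref{conc_eq}, $U$ contains the convex hull of this ball and any $w\in U$. If $|w-x|\ge t/2$, this hull has volume at least $ct\cdot t^{2(d-1)}$.
\end{proof}

Next, we assign to each $x\in\Omega$ a \emph{cell}, and write $\hat u(x)$ for the mean of $u$ over it. If $Z=O$, the cell is the unit ball around the nearest Poisson point. If $Z=V$, choose a maximal family of points $x_i\in\Omega$ such that the balls $B_{\rho_i/10}(x_i)$ are disjoint, where $\rho_i:=\rho(x_i)$. By the Lipschitz property, the balls $B_{\rho_i/4}(x_i)$ cover $\Omega$, and the sets $U_i:=V\cap B_{\rho_i}(x_i)\subset\Omega$ have bounded overlap. The cell of $x$ is $U_i$ for the first $i$ with $x\in B_{\rho_i/4}(x_i)$. In both phases, the Poincar\'e inequality on the cells and (G1) give
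\begin{equation}
\label{cell_eq}
\|u-\hat u\|^2\le C\ell\,\EE(u).
\end{equation}

\begin{lemma}[Oscillation along a path]
\label{chain_lem}
Let $R\ge1$, and suppose that $B_{R+4}(x_0)$ contains at most $M$ Poisson points. If $x$ and $x'$ are joined by a path in $\Omega\cap B_R(x_0)$ along which $\rho\ge t$, then
$$|\hat u(x)-\hat u(x')|^2\le C(R^d+M^{d+1})\,t^{-2\a}\,\EE(u;B_{R+2}(x_0)).$$
\end{lemma}

\begin{proof}
\noindent{\bf Vacant phase.}
There is a chain of distinct cells from that of $x$ to that of $x'$, such that for consecutive cells $U_i,U_j$ some point $w$ of the path lies in $B_{\rho_i/4}(x_i)\cap B_{\rho_j/4}(x_j)$. Then, $U_i\cap U_j\supset V\cap B_{\rho(w)/2}(w)$, and this set has volume at least $c\rho_i^{2d-1}$ by Lemma \ref{loc_lem}. As $3-2d=-2\a$, the same lemma gives
$$|u_{U_i}-u_{U_j}|^2\le C\rho_i^{-2\a}\EE(u;U_i\cup U_j).$$
By Cauchy-Schwarz and bounded overlap, it remains to bound $\sum_i\rho_i^{-2\a}$ along the chain. At most $CR^d$ of its cells have $\rho_i=c_0$. For any other cell, $x_i$ lies within distance $200\rho_i$ of the center of a simplex with vertices in $B_{R+4}(x_0)$. Hence, each dyadic interval contains at most $CM^{d+1}$ of the remaining $\rho_i$. Since they are all at least $t/2$, summing a geometric series proves the claim.

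\smallskip
\noindent{\bf Occupied phase.}
There is a chain of at most $M$ unit balls in which consecutive balls $B,B'$ share a point $w$ of the path. If $\s$ is the pair of their centers, then $|w-z_\s|^2\le1-r_\s^2\le2\delta_\s$. Thus, $t\le\rho(w)\le\sqrt{\delta_\s}$, and $B\cap B'$ contains a flat $(d-1)$-disk $W$ of radius $t$. Average the bound $|u(y)-u_B|\le C\int_B|\nabla u(y')||y-y'|^{1-d}\d y'$ from \cite[Lemma 7.16]{gt} over $y\in W$, and apply Cauchy-Schwarz. For $d\ge3$, this gives
$$|u_W-u_B|^2\le C\,\EE(u;B)\ t^{2-2d}\int_W\int_W|y-y'|^{2-d}\,\d y\,\d y'\le Ct^{2-d}\EE(u;B).$$
For $d=2$, the factor is $C\log(2/t)\le C/t$. The same holds for $B'$, and we sum along the chain.
\end{proof}

Now, fix an integer $m\ge1$ and divide the torus into $m^d$ congruent \emph{sectors}. Subdivide the sectors into congruent cubes $Q$ of side length between $\ell/(2d)$ and $\ell/d$.

\begin{proposition}[Global Poincar\'e inequality]
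\label{glob_prop}
Whp, $|\Omega|\ge cN$, and there is a linear map $\pi$ from $H^1(\Omega)$ to the functions that are constant on each sector, such that for all $u$,
\begin{align}
\label{star_eq}
\sum_Q|Q|\sup_{\Omega^*\cap Q}|\hat u-\pi u|^2&\le\big(Cn^2/m^2+\ell^C\e^{-\a}\big)\EE(u),\\
\label{all_eq}
\sum_Q|Q|\sup_{\Omega\cap Q}|\hat u-\pi u|^2&\le\big(Cn^2/m^2+\ell^CN^\a\big)\EE(u).
\end{align}
The constants do not depend on $m$ or $A$.
\end{proposition}

\begin{proof}
We use two facts on Bernoulli bond percolation with parameter close to $1$ in a lattice cube of side length $h\to\infty$. Whp, the largest cluster $\KK$ satisfies
\begin{equation}
\label{mr_eq}
\sum_{b\in\KK}(f(b)-f_\KK)^2\le Ch^2\sum_{\{b,b'\}\text{ open in }\KK}(f(b)-f(b'))^2
\end{equation}
for all $f$, see \cite{bm,mr}. Moreover, by the surface-order estimate of \cite{dp}, whp it contains at least half of the sites of every subcube of side length at least $(\log h)^{3/2}$.

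Let $L$ and $M$ be large constants, and take a cubic lattice with spacing in $[L/2,L]$ that fits into the sectors. Call a site $b$ \emph{good} if $Z$ is regular at $(b,L)$, if $B_{9L}(b)$ contains at most $M$ Poisson points, and if all simplices formed by these points have $\delta_\s\ge1/M$. The range of dependence, in lattice units, is bounded independently of $L$. By Lemma \ref{perc_lem}, the probability of being good is close to $1$ if we choose first $L$ and then $M$ large. Therefore, by \cite{lss}, the edges between good sites dominate a Bernoulli percolation as above. Let $\KK$ be its largest cluster in a given sector.

For $b\in\KK$, choose $y_b\in B_L(b)$ in the component provided by regularity. If $b,b'\in\KK$ are adjacent, then $y_b$ and $y_{b'}$ are joined in $Z\cap B_{8L}(b)$. On this set, $\rho\ge c_0M^{-1/2}$, so that it avoids $T$. Thus, all $y_b$ lie in $\Omega^*$. Their cells have volume at least $c$ and bounded overlap, whence $|\Omega|\ge cN$. Put $f(b):=\hat u(y_b)$, and let $\pi u:=f_\KK$ on the sector. By Lemma \ref{chain_lem} and \eqref{mr_eq},
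\begin{equation}
\label{back_eq}
\sum_{\text{sectors}}\ \sum_{b\in\KK}(f(b)-f_\KK)^2\le C(n/m)^2\EE(u).
\end{equation}

Let $x\in\Omega^*\cap Q$ and $b\in\KK\cap Q$. By (G5), $x$ and $y_b$ are joined in $Z^*$ within a ball of radius $8\ell$. Since $\rho\ge c_0\sqrt\e$ on $Z^*$, Lemma \ref{chain_lem} gives
$$|\hat u(x)-f_\KK|^2\le2(f(b)-f_\KK)^2+\ell^C\e^{-\a}\EE(u;Q^+),$$
where $Q^+$ is the $20\ell$-neighborhood of $Q$. We average over the at least $c|Q|$ choices of $b$, sum over $Q$, and use \eqref{back_eq}. This proves \eqref{star_eq}. The proof of \eqref{all_eq} is identical, using paths in $Z$ and the bound $\rho\ge c_0(\ell N)^{-1/2}$ from (G2).
\end{proof}

\section{Proofs of Propositions \ref{int_prop} and \ref{red_prop}}
\label{neck_sec}

In this section, we are in the setting of Theorem \ref{poi_thm}. We start with the geometry around a near-critical simplex $\s$, whose \emph{shell} is the set $Z\cap B_{3s}(z_\s)\setminus\overline{B_s(z_\s)}$.

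\begin{lemma}[Only necks create pockets]
\label{shell_lem}
Suppose that $\GG$ occurs and that $n$ is large. The shell of a neck has two components, containing $x_+$ and $x_-$, respectively. For any other near-critical simplex, distinct components of the shell are not joined in $Z\cap B_{3s}(z_\s)$. Consequently, $\Omega$ is the disjoint union of $\Omega^*$, $\Omega\cap T$ and the pockets.
\end{lemma}

\begin{proof}
Let $z_\s=0$. By (G4), each unit ball centered outside $\s$ either contains $B_{3s}(0)$ or misses it. In the first case, $\s$ is not a neck, and the shell is empty or connected. Hence, we may assume that only the balls of $\s$ matter.

If $Z=O$, the intersection of the two balls lies in $B_s(0)$, and it is nonempty exactly when $\s$ is a neck. Each of the two balls meets the shell in a connected set.

If $Z=V$ and $\s$ is a $j$-simplex, write $x=(a,b)$, with $a$ in the span of $\s$ and $b$ orthogonal to it. Put $h(a):=\max_{p\in\s}\langle a,p\rangle$ and $\Delta:=r_\s^2-1$. Then, $h(a)\ge\tau|a|$ by (G4), and
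\begin{equation}
\label{horn_eq}
V\cap B_{3s}(0)=\{x\in B_{3s}(0):2h(a)<\Delta+|x|^2\}.
\end{equation}
For fixed $|x|\in(s,3s)$, the condition restricts $a$ to a convex neighborhood of $0$ of radius at most $5s^2/\tau=o(s)$. Thus, the shell is homeomorphic to the product of an interval, a convex set and a sphere of dimension $d-j-1$. It is empty for $j=d$ and connected for $j\le d-2$. For $j=d-1$, it has one component on each side of the hyperplane $\{b=0\}$. If $\Delta\le0$, this hyperplane misses the set \eqref{horn_eq}, since $2h(a)\ge|a|^2$ in $B_{3s}(0)$.

For the last claim, let $H\subset\Omega$ be a component of $Z^*$ different from $\Omega^*$. It has diameter at most $\ell$, so by (G3) it meets the shell of exactly one near-critical $\s$. If $\s$ were not a neck, or if neither half of its shell were in $\Omega^*$, then the component of $Z$ containing $H$ would have diameter at most $3\ell$. Hence, $H=H_\s$. Conversely, every pocket lies in $\Omega$, because the segment $[x_-,x_+]$ lies in $Z$.
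\end{proof}

For a neck with a pocket, we define the \emph{jump} $J_\s(u):=\hat u(x_+)-\hat u(x_-)$.

\begin{lemma}[Conductance of a neck]
\label{neck_lem}
On $\GG$, the following holds uniformly over all necks with a pocket.
\begin{enumerate}
\item[(i)] $\CC_\s J_\s(u)^2\le(1+o(1))\,\EE(u;B_3(z_\s))$ for all $u\in H^1(\Omega)$.
\item[(ii)] There is $\phi_\s\in H^1(\Omega)$ with values in $[0,1]$ that equals $\one_{H_\s}$ outside $\overline{B_s(z_\s)}$ and satisfies $\EE(\phi_\s)\le(1+o(1))\,\CC_\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_\s=0$, and write $x=(a,b)$, where $b\in\R$ is the coordinate along the axis.

\smallskip
\noindent{\bf Vacant phase.}
Let $K:=\{h<1\}\subset\{|a|<1/\tau\}$. By \eqref{horn_eq}, for $|b|\le5s/2$ the section of $V\cap B_{3s}(0)$ at height $b$ contains $K_b:=\frac12(\Delta+b^2)K$. Since $|a|^2\le3sh(a)/\tau$, it is contained in $(1+o(1))K_b$. Moreover, $\Delta=(2+o(1))\delta_\s=o(s^2)$, so that
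$$\int_{-s/2}^{s/2}\frac{\d b}{|K_b|}=(1+o(1))\int_\R\frac{\d b}{|K_b|}=\frac{1+o(1)}{\CC_\s}.$$
For (ii), we let $\phi_\s$ depend only on $b$ in $B_s(0)$, and let it rise from $0$ to $1$ on $[-s/2,s/2]$ with derivative proportional to $1/|K_b|$.

For (i), let $f(b)$ be the mean of $u$ over $K_b\times\{b\}$. The curves $b\mapsto(\frac12(\Delta+b^2)a,b)$ with $a\in K$ have speed $1+o(1)$. Hence, $|K_b|f'(b)^2\le(1+o(1))\int_{K_b}|\nabla u(a,b)|^2\d a$. By Cauchy-Schwarz, for $|b|,|b'|\le5s/2$,
\begin{equation}
\label{jump_eq}
\CC_\s|f(b)-f(b')|^2\le(1+o(1))\,\EE(u;B_{3s}(0)).
\end{equation}
To compare $f$ with $\hat u$, note that $\rho(x_\pm)\ge c_0s$. Indeed, a simplex violating this bound would have its center in $B_{3s}(0)$ and its vertices within distance $4s$ of the unit sphere. By (G4), it would be a face of $\s$, and then $\s$ itself, whereas $|x_\pm|=2s$. Now, let $f_\pm$ be the mean of $f$ over $\pm[2s,2s+c_0s/4]$. It is the integral of $u$ against a probability density that is bounded by $Cs^{1-2d}$ and supported in the cell of $x_\pm$. Therefore, Lemma \ref{loc_lem} gives $|f_\pm-\hat u(x_\pm)|^2\le Cs^{-2\a}\EE(u;B_1(0))$. Since $\CC_\s s^{-2\a}\le C\tau^{1-d}(\e/s^2)^\a=o(1)$, part (i) follows from \eqref{jump_eq}.

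\smallskip
\noindent{\bf Occupied phase.}
Near the origin, $O$ meets $\{b=0\}$ in a disk $W$ of radius $(1-r_\s^2)^{1/2}=o(s)$, and $\capa(W)=(4+o(1))\,\CC_\s$. Let $\psi$ be the equilibrium potential of $W$, so that $-\Delta\psi=\capa(W)\nu$ for a probability measure $\nu$ on $W$. Let $\chi$ be a radial cutoff that equals $1$ on $B_{s/2}(0)$, vanishes outside $B_s(0)$, and has gradient at most $C/s$. By scaling,
$$\int|\nabla(\chi\psi)|^2=(1+o(1))\capa(W)\quad\text{and}\quad\int_{|x|>s/2}|\nabla\psi|^2=o(\capa(W)).$$
For (ii), we set $\phi_\s:=1-\chi\psi/2$ on the upper and $\phi_\s:=\chi\psi/2$ on the lower half of $B_s(0)$.

For (i), let $\EE_\pm:=\EE(u;B_3(0)\cap\{\pm b>0\})$. Near the origin, the upper part of $O$ is $\{b>F(a)\}$, where $F(a):=(r_\s-\sqrt{1-|a|^2})_+$ vanishes on $W$ and is $O(s)$-Lipschitz for $|a|\le s$. The function $g(a,b):=u(a,|b|+F(a))$ on $B_s(0)$ has energy at most $(2+o(1))\EE_+$. Let $\bar g$ be its mean. Using the Poincar\'e inequality on $B_s(0)$ for the term containing $\nabla\chi$, we get
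$$\Big|\int u\,\d\nu-\bar g\Big|=\frac1{\capa(W)}\Big|\int\nabla\big(\chi(g-\bar g)\big)\cdot\nabla\psi\Big|\le(1+o(1))\sqrt{2\EE_+/\capa(W)}.$$
Moreover, $\bar g$ is the mean of $u$ over a subset of volume $cs^d$ of the cell of $x_+$. By the Sobolev inequality, $|\bar g-\hat u(x_+)|^2\le Cs^{2-d}\EE(u;B_3(0))$, and $s^{2-d}=o(1/\CC_\s)$. We add the corresponding bounds for the lower side and use $\sqrt{2\EE_+}+\sqrt{2\EE_-}\le2\sqrt{\EE_++\EE_-}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red_prop}]
We number the necks with pockets in the order of the $\mu_j$, and write $H_j$, $\CC_j$, $J_j$ and $\phi_j$ accordingly.

\smallskip
\noindent{\boldmath $\lambda_i\le(1+o(1))\mu_i$.\unboldmath}
Let $u=\beta_0+\sum_{j\le i}\beta_j\phi_j$. Lemma \ref{neck_lem} gives $\EE(u)\le(1+o(1))\mu_i\sum_j|H_j|\beta_j^2$. By (G3), Lemma \ref{shell_lem} and Proposition \ref{glob_prop}, we have $|\Omega^*|\ge cN$, while $|H_j|\le C\ell^d$. Hence,
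$$\|u\|^2\ge|\Omega^*|\beta_0^2+\sum_j|H_j|(\beta_0+\beta_j)^2\ge(1-o(1))\sum_j|H_j|\beta_j^2.$$

\noindent{\boldmath $\lambda_i\ge(1-o(1))\mu_i$.\unboldmath}
Apply Proposition \ref{glob_prop} with $m=1$, so that $\pi u$ is a number, and put
$$\bar u:=\pi u+\sum_jJ_j(u)\one_{H_j}.$$
We estimate $\hat u-\bar u$ on the three parts of $\Omega$ from Lemma \ref{shell_lem}. On $\Omega^*$, we use \eqref{star_eq}. On $\Omega\cap T$, we use \eqref{all_eq} and $|T\cap Q|\le Cs^d$. For $x\in H_j$, we write
$$\hat u(x)-\bar u(x)=\big(\hat u(x)-\hat u(x_+)\big)+\big(\hat u(x_-)-\pi u\big).$$
Since $H_j\subset Z^*$ is connected, Lemma \ref{chain_lem} bounds the square of the first term by $\ell^C\e^{-\a}\EE(u;B_{3\ell}(x_+))$. The second term is controlled by \eqref{star_eq}, because $x_-\in\Omega^*$, $|H_j|\le C|Q|$, and distinct necks are far apart. Together with \eqref{cell_eq}, this yields
$$\|u-\bar u\|^2\le R_n\,\EE(u),\qquad R_n:=Cn^2+\ell^C\e^{-\a}+\ell^Cs^dN^\a.$$
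We now fix $A>C/\a$. As $d\a>2$, we obtain $R_n=o(N^\a)$.

Every $(i+1)$-dimensional subspace contains some $u\ne0$ with $\pi u=J_1(u)=\dots=J_{i-1}(u)=0$. For such $u$, Lemma \ref{neck_lem} gives
$$\|\bar u\|^2=\sum_{j\ge i}\mu_j^{-1}\CC_jJ_j(u)^2\le(1+o(1))\,\mu_i^{-1}\EE(u).$$
Hence, $\lambda_i^{-1/2}\le R_n^{1/2}+(1+o(1))\mu_i^{-1/2}$, and $R_n\mu_i\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{int_prop}]
Fix a shape $\omega$ and $y>0$. Let $r:=1+y/N$ if $Z=V$, and $r:=1-y/N$ if $Z=O$. Let $v_n$ be the volume of the pocket of the simplex $r\omega$ in the configuration $\PP\cup r\omega$, with $v_n:=0$ if it is not a neck or has no pocket. By the Mecke formula and \eqref{bp_eq}, the expectation in question is
\begin{equation}
\label{mecke_eq}
(1+o(1))\,\gamma^{j_*+1}\int\int_0^{\ell^A}\P\big(y\le t(v_n/k(\omega))^{1/\a}\big)\,\d y\,\Theta_{j_*}(\d\omega).
\end{equation}

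\noindent{\bf Domination.}
Adding $r\omega$ and removing $\overline{B_s(0)}$ changes the phase only inside $B_3(0)$. By Lemma \ref{perc_lem}, with probability at least $1-Ce^{-cR}$, each of the components of $x_\pm$ is either unbounded or contained in $B_{R+1}(0)$. Thus, $\P(v_n>w)\le C\exp(-cw^{1/d})$ uniformly in $n$, $y$ and $\omega$, and the same holds for $v(\omega)$. In particular, $\kappa<\infty$. By dominated convergence, \eqref{mecke_eq} tends to $\kappa t$ once we show that $v_n\to v(\omega)$ in distribution. The same estimate shows that whp the components of $x_\pm$ are contained in $B_{2\ell}(0)$ if and only if they are bounded.

\smallskip
\noindent{\bf Convergence.}
We dilate space by the factor $1/r$. The simplex becomes $\omega$, and the balls get the radius $1/r$. The intensity changes by a factor $1+O(1/N)$, which alters the law in $B_{3\ell}(0)$ by $o(1)$ in total variation. Hence, we may fix the configuration $\PP\cup\omega$ and let the radius tend to $1$. The corresponding phases decrease to the closed set $F:=\{D\ge1\}$ if $Z=V$, and to $F:=\{D\le1\}$ if $Z=O$.

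Almost surely, $\PP$ has no point on the unit sphere, and by Lemma \ref{cresc_lem}, $\omega$ is the only simplex of radius $1$. If $\PP$ meets $B_1(0)$, then $v_n=v(\omega)=0$ eventually. Otherwise, every $x\in F\setminus\{0\}$ lies in the closure of one component of the phase at radius $1$, and has a neighborhood meeting no other component. For $V$, this follows from Lemma \ref{loc_lem}. For $O$, it holds because no two balls are tangent at $x$.

Near the origin, the description of the shell in the proof of Lemma \ref{shell_lem} remains valid up to any small fixed outer radius $t_0$, so that its two halves are not joined inside $B_{t_0}(0)$. Therefore, the component of $x_\pm$ contains $H_\pm\setminus B_{t_0}(0)$. If $H_\pm$ is bounded, then by compactness this component eventually lies in any given neighborhood of $\overline{H_\pm}$. Since spheres are null sets, $v_n\to v(\omega)$.

\smallskip
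\noindent{\bf Positivity.}
By Lemma \ref{perc_lem}, the phase percolates. It suffices to exhibit a local configuration with $v(\omega)>0$ that is stable under small perturbations.

If $Z=V$, take a large ball meeting an unbounded component, delete all Poisson points within distance $1$ of it, and insert one point near $(1+t_0)e$, with $t_0$ small. By \eqref{horn_eq}, the upper part of $V\cap\partial B_{2t_0}(0)$ lies within distance $O(t_0^2)$ of $2t_0e$, and is thus covered by the new ball. Hence, $H_+$ is bounded, while the negative axis joins $H_-$ to the unbounded component.

If $Z=O$, then $\omega=\{-e,e\}$. We keep $\overline{B_1(0)}\cup\overline{B_2(e)}$ free of Poisson points, and join $B_1(-e)$ to an unbounded component by a finite chain of balls. Then, $H_+=B_1(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poi_thm} (ii)]
By (G2) and the tightness of $N^\a\mu_j$, whp $|H_j|\ge\ell^{-\a-1}\gg s^d$ for $j\le i$. Hence, $g_j:=\phi_j/\|\phi_j\|$ differs from $|H_j|^{-1/2}\one_{H_j}$ by $o(1)$ in norm. The $g_j$ are orthonormal, asymptotically orthogonal to the constants, and satisfy $\EE(g_j)\le(1+o(1))\lambda_j$. By part (i), the ratios $\lambda_{j+1}/\lambda_j$ stay away from $1$ in probability. In particular, the $\lambda_j$ are simple isolated eigenvalues. Suppose that $g_1,\dots,g_{j-1}$ are close to $\psi_1,\dots,\psi_{j-1}$. Then, the spectral measure of $g_j$ has mass $o(1)$ below $\lambda_j$. By the energy bound, it also has mass $o(1)$ on $[\lambda_{j+1},\infty)$, and we conclude by induction.
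\end{proof}

\section{Proof of Theorem \ref{hom_thm}}
\label{hom_sec}

When $d\a<2$, Proposition \ref{glob_prop} supplies the compactness that is usually obtained from extension operators. The rest is the classical duality argument, see \cite[Chapters 7 and 8]{jko}.

\smallskip
\noindent{\bf Fluxes.}
Let $q_j$ be the $L^2(\P)$-projection of $\one\{0\in Z_\infty\}e_j$ onto the orthogonal complement of the vectors $\one\{0\in Z_\infty\}\nabla\phi(0)$. By isotropy, $\E[q_j]=\aa e_j$ and $\E[q_j\cdot q_l]=\aa\delta_{jl}$. The stationary extension of $q_j$ vanishes outside $Z_\infty$. It is divergence-free in $\R^d$, since it is orthogonal to all stationary gradients.

Almost surely, no point with $D(x)=1$ lies in the convex hull of its nearest Poisson points. Hence, near such a point, $D$ increases at a positive rate in some direction, and $\partial Z_\infty$ is locally a Lipschitz graph. Smooth functions are therefore locally dense in $H^1(Z_\infty)$, so that
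\begin{equation}
\label{div_eq}
\int q_j\cdot\nabla w=0\qquad\text{for all }w\in H^1(Z_\infty)\text{ with bounded support}.
\end{equation}

From now on, we rescale to the unit torus, and cover it by finitely many translates of the open cube $(0,1)^d$, called charts. In each chart, we couple $\PP_n$ with a copy of $\PP$. By Lemma \ref{perc_lem}, whp $\Omega$ and $Z_\infty$ agree on any given compact subset of the chart, as both consist of the $\ell$-long points. By the ergodic theorem, rescaled integrable stationary fields converge weakly to their means in probability. It suffices to argue along subsequences. Hence, we may assume that these statements, and Proposition \ref{glob_prop} for every $m$, hold almost surely as $n\to\infty$.

\smallskip
\noindent{\bf Upper bound.}
Let $\chi$ be a cutoff in one chart, and choose $\phi_j$ such that $\one\{0\in Z_\infty\}(e_j+\nabla\phi_j(0))$ is close to $q_j$ in $L^2(\P)$. For $f$ in the span of the first $i+1$ eigenfunctions of the torus, put
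$$u(x):=f(x)+n^{-1}\chi(x)\sum_j\partial_jf(x)\,\phi_j(nx).$$
We let first $n\to\infty$, then $\chi\uparrow1$, and finally improve the $\phi_j$. Then, $\int_\Omega u^2\to\theta\int f^2$ and $\int_\Omega|\nabla u|^2\to\aa\int|\nabla f|^2$. Thus, $\limsup n^2\lambda_i\le(\aa/\theta)\Lambda_i$. On the other hand, \eqref{cell_eq} and \eqref{all_eq} with $m=1$ give $n^2\lambda_1\ge c$, so that $\aa>0$.

\smallskip
\noindent{\bf Lower bound.}
Let $\int_\Omega(u_n^2+|\nabla u_n|^2)$ be bounded. Along a subsequence, $u_n\one_\Omega$ converges weakly in $L^2$ to some $\theta f$. The mean of $u_n$ over the part of $\Omega$ in a sector converges to the mean of $f$ over that sector. By \eqref{cell_eq} and \eqref{all_eq}, the $L^2(\Omega)$-distance of $u_n$ from these means is $O(1/m)+o(1)$. Letting $m\to\infty$, we get $\int_\Omega u_n^2\to\theta\int f^2$. Consequently, $\int_\Omega(u_n-g)^2\to\theta\int(f-g)^2$ for every smooth $g$.

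Now, let $\xi$ be a smooth vector field with compact support in a chart, and put $q^\xi(x):=\sum_j\xi_j(x)q_j(nx)$. By \eqref{div_eq},
$$\int_\Omega|\nabla u_n|^2\ge2\int\nabla u_n\cdot q^\xi-\int|q^\xi|^2=-2\sum_j\int u_n\,q_j(n\,\cdot)\cdot\nabla\xi_j-\int|q^\xi|^2.$$
Replacing $u_n$ by a smooth $g$ close to $f$, we see that the right-hand side tends to $-2\aa\int f\operatorname{div}\xi-\aa\int|\xi|^2$. Taking the supremum over $\xi$ shows that $f$ is in $H^1$ on every chart, hence on the torus, and that
$$\liminf_{n\to\infty}\int_\Omega|\nabla u_n|^2\ge\aa\int|\nabla f|^2.$$
We apply this to all linear combinations of an orthonormal basis of a nearly optimal $(i+1)$-dimensional subspace. Since the norms converge, the limits form an $(i+1)$-dimensional space. Hence, $\liminf n^2\lambda_i\ge(\aa/\theta)\Lambda_i$. \qed

\appendix

\section{Percolation properties}
\label{perc_sec}

We need local uniqueness of the giant component in a form that survives cutting a neck or inserting a simplex. Put $R_0:=3+d$.

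\begin{lemma}[Regularity under local changes]
\label{perc_lem}
Let $x,z\in\R^d$ and $L\ge1$. With probability at least $1-Ce^{-cL}$, every open set $Z'$ that agrees with the phase $Z$ of $\PP$ outside $B_{R_0}(z)$ is regular at $(x,L)$, and all its $L$-long points in $B_{4L}(x)$ belong to an unbounded component of $Z'$.
\end{lemma}

\begin{proof}
We may assume that $L$ is large. The components provided by regularity at $(x,2^iL)$ and $(x,2^{i+1}L)$ intersect. Hence, the second assertion follows from the first by a union bound over $i\ge0$.

\smallskip
\noindent{\bf Vacant phase.}
Call a component of $\overline O\cup\overline{B_{R_0}(z)}$ an \emph{obstacle} if it meets $\overline{B_{8L}(x)}$. Subcritical cluster sizes have exponential tails \cite[Lemma 10.2]{penrose}. Thus, with the required probability, all obstacles have diameter less than $L/10$. Call a point \emph{exterior} if it lies in the unbounded component of the complement of every obstacle. After filling in their holes, the obstacles are disjoint or nested. Therefore, every path of diameter at least $L/3$ contains an exterior point.

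We claim that all exterior points of $B_{15L/2}(x)$ are joined in $B_{8L}(x)$ by paths avoiding the obstacles. Indeed, merge the complement of $B_{8L}(x)$ in $\R^d\cup\{\infty\}$ and the obstacles touching it into one closed set. Neither this set nor any other obstacle separates two such points. By the Mayer-Vietoris sequence, a finite union of disjoint closed sets in a sphere of dimension $d\ge2$ separates two points only if one of the sets does. This proves the claim.

Hence, these exterior points lie in a single component of $Z'\cap B_{8L}(x)$. This component meets every path of diameter at least $L/3$ in $B_{15L/2}(x)$, which implies regularity.

\smallskip
\noindent{\bf Occupied phase.}
By \cite{pp}, see also \cite[Proposition 10.13]{penrose}, the following holds with probability at least $1-Ce^{-ch}$. Among the clusters formed by the balls centered in a cube of side length $h$, exactly one has diameter larger than $h/10$, and it crosses the cube in every direction. This estimate remains true after deleting the points in $B_{R_0+1}(z)$, because the deletion amounts to conditioning on an event of fixed positive probability. The remaining union of balls $\tilde O$ is contained in $Z'$ and agrees with it outside $B_{R_0+2}(z)$.

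We apply the estimate to all cubes of side length $h:=L/(100d)$ with centers in $\frac h4\Z^d\cap B_{15L/2}(x)$. The crossing clusters of neighboring cubes intersect, so that they all lie in one component of $\tilde O\cap B_{8L}(x)$. This component meets $B_L(x)$ and leaves $B_{7L}(x)$. Finally, if $y\in B_{4L}(x)$ is $L$-long in $Z'$, then its path, stopped at distance $L$ from $y$, has a subpath of diameter at least $L/3$ outside $B_{R_0+2}(z)$. This subpath lies in $\tilde O$ and meets one of the crossing clusters.
\end{proof}

\section{Volume computations}
\label{vol_sec}

The first estimate is a variant of the bound on the volume of crescents in \cite{ch}. A non-optimal exponent is enough for our purposes.

\begin{lemma}[Completing a near-critical simplex]
\label{cresc_lem}
Let $S\subset\R^d$ be finite and nonempty, and let $\e>0$ be small. The set of all $x$ such that $S\cup\{x\}$ is a simplex with radius in $[1-\e,1+\e]$ has volume at most $C\e^{1/4}$.
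\end{lemma}

\begin{proof}
Let $z_0$ and $r_0$ be the center and the radius of the smallest ball enclosing $S$. If $\s=S\cup\{x\}$ is a simplex, then $r_\s^2=r_0^2+|z_\s-z_0|^2$. Hence, if $r_0\ge1-\sqrt\e$, then $|z_\s-z_0|\le C\e^{1/4}$, and $x$ lies within distance $C\e^{1/4}$ of the unit sphere around $z_0$.

Otherwise, let $f(x)$ be the radius of the smallest ball enclosing $S\cup\{x\}$. This is a convex function with $f(z_0)=r_0<1-\sqrt\e$. Therefore, the homothety with center $z_0$ and ratio $1-3\sqrt\e$ maps $\{f\le1+\e\}$ into $\{f<1-\e\}$. Since $|\{f\le1+\e\}|\le C$, the difference of these sets has volume at most $C\sqrt\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good_prop}]
By \eqref{bp_eq}, the expected number of simplices with $\delta_\s\le t\le1$ is at most $CNt$. This gives (G2) and the first part of (G3). Property (G1) follows from the Poisson tail bound.

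Of two distinct simplices,  one, say $\s'$, has a vertex $x$ that does not belong to the other one, $\s$. We apply the Mecke formula and integrate first over $x$, using Lemma \ref{cresc_lem}, then over the remaining vertices of $\s'\setminus\s$, and finally over $\s$. Thus, the expected number of close pairs is at most $C\e^{1/4}\ell^CN\e\to0$. This also completes (G3).

By the Blaschke-Petkantschin formula for spheres \cite{enr}, $\Theta_j$ has a bounded density with respect to the law of $j+1$ independent uniform unit vectors $u_0,\dots,u_j$ in a uniform $j$-dimensional subspace. The distance from the origin to the facet spanned by $u_1,\dots,u_j$ is at least $c|\det(u_1,\dots,u_j)|$. This determinant is the product of the distances of $u_l$ from the span of $u_1,\dots,u_{l-1}$. Hence, it is smaller than $C\tau$ with probability at most $C\tau^{1/j}$. Moreover, the spherical shell in (G4) contains a further Poisson point with probability at most $C\tau$. Therefore, the expected number of simplices violating (G4) is at most $C\ell^A\tau^{1/d}\to0$.

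Finally, under (G3), the sets $Z$ and $Z^*$ agree on $B_{9\ell}(x)$ outside a single ball $B_{R_0}(z)$ with an integer center $z$. Thus, (G5) follows from Lemma \ref{perc_lem} and a union bound over the $N^2$ pairs $(x,z)$.
\end{proof}

\end{document}
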